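\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The complete von Neumann inequality for $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

\section{Introduction}

In this note we show that any three commuting $3\times 3$ contractions
dilate to three commuting unitaries, and we strengthen the known von
Neumann inequality for arbitrarily many such matrices.

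\begin{definition}
A $d$-tuple $T=(T_1,\dots,T_d)$ of commuting contractions on a Hilbert
space $\cH$ satisfies the \emph{complete von Neumann inequality} if
\begin{equation} \label{vn}
\|G(T)\| \leq \|G\|_\infty := \sup_{z\in \D^d} \|G(z)\|
\end{equation}
for every polynomial $G(z) = \sum G_\alpha z^\alpha$ with matrix
coefficients of any size. Here $G(T) = \sum G_\alpha \otimes T^\alpha$.
\end{definition}

By a theorem of Arveson (see \cite[Chapter 7]{Paulsen}), this holds
exactly when $T$ has a \emph{unitary dilation}: a tuple $U$ of
commuting unitaries on a space containing $\cH$ such that $T^\alpha$ is
the compression of $U^\alpha$ for all $\alpha \geq 0$.

Unitary dilations exist for one contraction (Sz.-Nagy), for two
\cite{Ando}, and for any number of $2\times 2$ matrices
\cite{Drury, Holbrook2}. Parrott \cite{Parrott} found a triple with no
dilation. Varopoulos \cite{Varo} showed that \eqref{vn} can fail even
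for scalar $G$, and Holbrook \cite{Holbrook} produced such a failure
with three $4\times 4$ matrices. For $3\times 3$ matrices, Knese
\cite{Knese} proved \eqref{vn} for scalar $G$ and all $d$, building on
Kosi\'nski's solution of the three-point Pick problem \cite{LK}. The
complete inequality behaves differently. Choi and Davidson \cite{CD}
gave four commuting $3\times 3$ contractions with no dilation, and they
proved that three do dilate if each is a scalar plus a matrix of square
zero.

One case is left undecided by these results: must a general triple of
commuting $3\times 3$ contractions have a unitary dilation? It must,
and only the dimension of the algebra it generates is relevant.

\begin{theorem} \label{mainthm}
Three commuting contractions on a Hilbert space have a unitary dilation
whenever the unital algebra they generate has dimension at most $3$. In
particular, every triple of commuting $3\times 3$ contractions
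satisfies the complete von Neumann inequality.
\end{theorem}

The second statement follows from the first because a commutative
algebra of $3\times 3$ matrices has dimension at most $3$ \cite{Schur}.
The theorem fails for four operators by \cite{CD}, and it fails for
algebras of dimension $4$ by \cite{Parrott}. Padding the examples of
\cite{CD, Holbrook} with zeros, we get the full classification:
\emph{all commuting $d$-tuples of $n\times n$ contractions have unitary
dilations if and only if $d\leq 2$, or $n \leq 2$, or $d=n=3$.}

For $d \geq 4$ a part of the complete inequality survives.

\begin{theorem} \label{rowthm}
Let $T$ be a $d$-tuple of commuting $3\times 3$ contractions, with $d$
arbitrary. Then \eqref{vn} holds either for all row-valued polynomials
or for all column-valued polynomials. Moreover,
$\|G(T)\| \leq \sqrt{2}\,\|G\|_\infty$ for all matrix-valued
polynomials.
\end{theorem}

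Either alternative contains the theorem of \cite{Knese}, and our proof
uses neither \cite{Knese} nor \cite{LK}. The two alternatives need not
hold together. We do not determine the best constant in the last
statement; it lies between $3/(2\sqrt{2})$ and $\sqrt{2}$.

Section 2 reduces Theorem \ref{mainthm} to a von Neumann inequality on
certain surfaces in the polydisc, and Section 3 proves that inequality.
Theorem \ref{rowthm} is proved in Section 4. Section 5 contains two
consequences for function theory. The matrix-valued three-point Pick
problem on the tridisc is governed by Agler's condition, and the
\emph{Roman surfaces} of Kosi\'nski and McCarthy have the
norm-preserving extension property. The latter answers questions raised
in \cite{KM1, KM2}.

\section{Reductions}

If $T$ consists of commuting strict contractions ($\|T_r\|<1$) and $G$
is holomorphic on $\D^d$, we define $G(T)$ by the Taylor series of $G$.
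Given nonzero $a_2,\dots,a_d \in \C$, put
\[
c_r(z) = \frac{z_1 - z_r}{\bar a_r - a_r z_r}, \qquad
V = \{ z \in \D^d : c_2(z) = \dots = c_d(z)\}.
\]
Each $c_r$ is holomorphic on $\D^d$. The main work is in the following
result, whose proof occupies the next section.

\begin{theorem} \label{surfthm}
Let $T$ be a $d$-tuple of commuting strict contractions on a Hilbert
space with $c_2(T) = \dots = c_d(T)$. Then
\[
\|G(T)\| \leq \sup_{z\in V} \|G(z)\|
\]
for every matrix-valued holomorphic function $G$ on $\D^d$.
\end{theorem}

For $d=2$ the hypothesis is empty and this is And\^o's inequality.

To deduce Theorem \ref{mainthm}, let $T=(T_1,T_2,T_3)$ generate a
unital algebra $\cA$ with $\dim \cA \leq 3$. Replacing $T$ by $tT$ with
$t<1$, we may assume that the contractions are strict. We will prove
\eqref{vn} for all holomorphic $G$ on $\D^3$. This statement is
unaffected by permuting the variables or by applying an automorphism of
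$\D$ to each of them.

Choose a character $\chi$ of $\cA$. Then $|\chi(T_r)|<1$. A disc
automorphism sends $T_r$ to another strict contraction in $\cA$, so we
may assume that $T_1,T_2,T_3 \in \ker\chi$. For $b\in \C^3$ define
\[
p_b(z) = b_1z_1 + b_2z_2 + b_3z_3
+ \bar b_1 z_2z_3 + \bar b_2 z_1z_3 + \bar b_3 z_1z_2 .
\]
The map $b \mapsto p_b(T)$ is real linear from a space of real
dimension $6$ into $\ker \chi$, which has real dimension at most $4$.
Hence
\[
p_b(T) = 0 \quad \text{for some } b \neq 0.
\]
This is our only use of the hypothesis on $\cA$. The zero sets of the
polynomials $p_b$ were studied by Kosi\'nski and Zwonek \cite{KZ}, and
they are implicit in \cite{LK}.

Next we normalize $b$. Substituting $e^{i\theta_r}z_r$ for $z_r$ and
multiplying by $e^{-i\theta}$, where
$\theta = (\theta_1+\theta_2+\theta_3)/2$, replaces each $b_r$ by
$e^{i(\theta_r-\theta)}b_r$. The linear map
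$(\theta_r) \mapsto (\theta_r-\theta)$ is invertible, so the arguments
of $b_1,b_2,b_3$ can be prescribed at will. After a permutation and a
real scaling we may also assume $|b_1|,|b_2| \leq b_3 = 1$.

Suppose $|b_1|+|b_2| \leq 1$. Then $1+\bar b_2z_1+\bar b_1z_2$ has no
zeros in $\D^2$, so
\[
\phi(z_1,z_2) =
-\frac{b_1z_1+b_2z_2+z_1z_2}{1+\bar b_2z_1+\bar b_1z_2}
\]
is a rational inner function. It vanishes at $0$ and therefore maps
$\D^2$ into $\D$. The relation $p_b(T)=0$ says that
$T_3 = \phi(T_1,T_2)$, and \eqref{vn} follows from And\^o's inequality
for the function $G(z_1,z_2,\phi(z_1,z_2))$.

Suppose instead that $|b_1|+|b_2|>1$. Then there is $a \neq 0$ with
$|a-1| = |b_1|$ and $|a| = |b_2|$, so we may take
$b = (\bar a-1,-\bar a,1)$. For this $b$,
\begin{equation} \label{pb}
p_b(z) = (z_1-z_2)(\bar a-az_3) - (z_1-z_3)(1-z_2).
\end{equation}
Thus $p_b(T)=0$ says that $c_2(T)=c_3(T)$ with $a_2=1$ and $a_3=a$, and
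\eqref{vn} follows from Theorem \ref{surfthm}. This completes the
reduction.

\section{The von Neumann inequality on a surface}

We now prove Theorem \ref{surfthm}. The method comes from the
symmetrized bidisc. The operator $F$ and the pencil $F+\zeta F^*$ below
are those of the Agler--Young model \cite{AY}, in the form given by
Bhattacharyya, Pal and Shyam Roy \cite{BPS}. There the numerical range
of $F$ is confined to a disc. Our observation is that the hypothesis of
Theorem \ref{surfthm} confines it to an intersection of half-planes,
and that this serves equally well.

For any operators $P,C$ and any $a\in \C$, expanding gives
\begin{multline} \label{identity}
(I-aC)^*(I-aC) - (P-\bar aC)^*(P-\bar aC) \\
= I-P^*P - a(C-C^*P) - \bar a(C-C^*P)^*.
\end{multline}
Set $a_1=0$ and $P=T_1$, and let $C$ be the common value of the
$c_r(T)$. Then
\begin{equation} \label{TC}
T_r(I-a_rC) = P-\bar a_rC, \qquad r=1,\dots,d.
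\end{equation}
Each $I-a_rC$ is invertible, since for $r\geq 2$ it equals
$(\bar a_r-a_rT_1)(\bar a_r-a_rT_r)^{-1}$. The operator
$D = (I-P^*P)^{1/2}$ is also invertible, and we define
\[
F = D^{-1}(C-C^*P)D^{-1}.
\]
By \eqref{identity} and \eqref{TC},
\[
(I-a_rC)^*(I-T_r^*T_r)(I-a_rC) = D(I-a_rF-\bar a_rF^*)D.
\]
So there is $\delta\in(0,1]$ such that
\begin{equation} \label{halfplanes}
I-a_rF-\bar a_rF^* \geq \delta I, \qquad r=1,\dots,d.
\end{equation}
Since $P$ and $C$ commute, we have
$D(FD+F^*DP) = C-P^*CP = D^2C$, and hence
\begin{equation} \label{fund}
FD+F^*DP = DC.
\end{equation}

For $\zeta\in\D$ let $N(\zeta) = F+\zeta F^*$ and
$M_r(\zeta) = I-a_rN(\zeta)$. If $h$ is a unit vector and
$\beta = \ip{Fh}{h}$, then the scalar case of \eqref{identity} gives
\begin{equation} \label{Mbound}
\begin{aligned}
|\ip{M_r(\zeta)h}{h}|^2 &= |1-a_r(\beta+\zeta\bar\beta)|^2 \\
&\geq (1-|\zeta|^2)(1-a_r\beta-\bar a_r\bar\beta)
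\geq (1-|\zeta|^2)\delta .
\end{aligned}
\end{equation}
Therefore $M_r(\zeta)$ is invertible, and we can define commuting
operators
\begin{equation} \label{theta}
\Theta_r(\zeta) = (\zeta I-\bar a_rN(\zeta))M_r(\zeta)^{-1},
\qquad r=1,\dots,d,
\end{equation}
which depend holomorphically on $\zeta$. Note that
$N(\zeta)-\zeta N(\zeta)^* = (1-|\zeta|^2)F$. Applying \eqref{identity}
to the pair $\zeta I$, $N(\zeta)$ gives
$M_r^*(I-\Theta_r^*\Theta_r)M_r \geq (1-|\zeta|^2)\delta I$, so that
\begin{equation} \label{Tbound}
\|\Theta_r(\zeta)\|^2 \leq
1-\frac{(1-|\zeta|^2)\delta}{(1+2|a_r|\,\|F\|)^2}.
\end{equation}
Thus the series for $G(\Theta(\zeta))$ converges locally uniformly in
$\D$. Lemma \ref{pencil} below shows that
\begin{equation} \label{Gbound}
\|G(\Theta(\zeta))\| \leq \sup_V \|G\|, \qquad \zeta \in \D.
\end{equation}

It remains to pass from $\Theta$ to $T$. For an operator-valued
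holomorphic function $\Psi(\zeta) = \sum \Psi_k\zeta^k$ on $\D$, write
\[
\Psi[P] = \sum_{k\geq 0} \Psi_k DP^k .
\]
As $\|P\|<1$, the series converges and respects locally uniform limits.
Clearly $(\zeta\Psi)[P] = \Psi[P]P$, and \eqref{fund} gives
\[
(\Psi N)[P] = \sum_{k \geq 0} \Psi_k(FD+F^*DP)P^k = \Psi[P]C.
\]
Consequently
\[
(\Psi\Theta_r)[P]\,(I-a_rC) = (\Psi\Theta_rM_r)[P]
= \Psi[P](P-\bar a_rC),
\]
and $(\Psi\Theta_r)[P] = \Psi[P]T_r$ by \eqref{TC}. By induction,
$\Theta^\alpha[P] = DT^\alpha$ for all $\alpha$. Writing
$G(\Theta(\zeta)) = \sum \widehat G_k\zeta^k$ and summing the Taylor
series of $G$, we obtain
\begin{equation} \label{lift}
(I\otimes D)G(T) = \sum_{k\geq 0} \widehat G_k (I\otimes DP^k).
\end{equation}

Now take a vector $h$ in the domain of $G(T)$ and put
\[
x_j = (I\otimes DP^j)h, \qquad y_j = (I\otimes DP^j)G(T)h.
\]
By telescoping, $\sum\|x_j\|^2 = \|h\|^2$ and
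$\sum\|y_j\|^2 = \|G(T)h\|^2$. Since $P$ commutes with $T$,
\eqref{lift} says that $y_j = \sum_k \widehat G_k x_{j+k}$. The map
$(x_j)\mapsto(y_j)$ so defined on $\ell^2$ is the adjoint of
multiplication by $G(\Theta(\bar\zeta))^*$ on a vector-valued Hardy
space. Its norm is at most $\sup_V\|G\|$ by \eqref{Gbound}, and Theorem
\ref{surfthm} follows.

We still owe the proof of \eqref{Gbound}. The idea of bounding a
function of a pencil on its spectral curve appears in
\cite{AMdv, PS}.

\begin{lemma} \label{pencil}
Let $F$ be any bounded operator satisfying \eqref{halfplanes}, and
define $\Theta$ by \eqref{theta}. Then \eqref{Gbound} holds for every
matrix-valued holomorphic $G$ on $\D^d$.
\end{lemma}

\begin{proof}
Suppose first that $F$ is a matrix, and fix $\theta_0\in\R$. We have
\[
N(e^{i\theta}) = e^{i\theta/2}(e^{-i\theta/2}F+e^{i\theta/2}F^*),
\]
and the matrix in parentheses is entire in $\theta$ and Hermitian for
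real $\theta$. By Rellich's theorem \cite[Chapter II, \S 6]{Kato}, it
is diagonalized near $\theta_0$ by an invertible holomorphic matrix
function $U(\theta)$ which is unitary for real $\theta$. Let
$\zeta = e^{i\theta}\in\D$ with $\theta$ near $\theta_0$. Then
$U(\theta)$ diagonalizes $N(\zeta)$, and hence all of the
$\Theta_r(\zeta)$. An eigenvalue $c$ of $N(\zeta)$ gives the joint
eigenvalue $z$ with $z_r = (\zeta-\bar a_rc)/(1-a_rc)$. This point lies
in $\D^d$ by \eqref{Tbound} and satisfies $c_r(z)=c$ for $r \geq 2$, so
$z \in V$. Therefore
\[
\|G(\Theta(\zeta))\| \leq \|U(\theta)\|\,\|U(\theta)^{-1}\|
\sup_V\|G\|.
\]
The product of the first two factors tends to $1$ as
$\theta\to\theta_0$. Since $\theta_0$ is arbitrary, the maximum
principle gives \eqref{Gbound}.

In general, let $\Pi$ run through a net of finite rank orthogonal
projections increasing to $I$. The operator $\Pi F\Pi$ satisfies
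\eqref{halfplanes} with the same $\delta$. It is a direct sum of a
matrix and zeros, so its tuple $\Theta^\Pi$ satisfies \eqref{Gbound}.
Fix $\zeta$. The bounds \eqref{Mbound} and \eqref{Tbound} hold
uniformly in $\Pi$. The first shows that
$\Theta_r^\Pi(\zeta)\to\Theta_r(\zeta)$ strongly, and the second then
shows that $G(\Theta^\Pi(\zeta))\to G(\Theta(\zeta))$ strongly.
\end{proof}

\section{More than three matrices}

Here we prove Theorem \ref{rowthm}. The tuple $T$ lies in a commutative
unital algebra $\cA$ of $3\times 3$ matrices of dimension exactly $3$.
Indeed, a smaller algebra is generated by one matrix, whose commutant
has dimension at least $3$, so the algebra can be enlarged. Call $\cA$
\emph{dilatable} if every finite tuple of contractions in $\cA$
satisfies the complete von Neumann inequality.

\begin{lemma} \label{dilatable}
Let $\cA$ be a commutative unital algebra of $3\times3$ matrices of
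dimension $3$. Each of the following implies that $\cA$ is dilatable.
\begin{enumerate}
\item[(a)] $\cA$ contains a nonscalar Hermitian matrix, or a nonscalar
  contraction with an eigenvalue in $\T$.
\item[(b)] $\cA$ contains a contraction $A$ with $I-AA^*$ of rank one.
\item[(c)] All elements of $\cA$ are symmetric matrices in some
  orthonormal basis.
\end{enumerate}
\end{lemma}

Part (c) is related to the result of \cite{GPR} that symmetric
$3\times 3$ matrices are modeled by truncated Toeplitz operators.

\begin{proof}
(a) The matrix has a proper eigenspace which is also an eigenspace of
its adjoint. This subspace reduces $\cA$, and the dilation theorem for
$2\times 2$ matrices \cite{Drury, Holbrook2} applies.

(b) By (a) we may assume that $A$ has spectral radius less than $1$.
Then $A$ is unitarily equivalent to a compression of the shift on
$H^2$ to a coinvariant subspace. By Sarason's theorem \cite{Sarason},
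every contraction commuting with $A$ is $\phi(A)$ for some $\phi$ in
the closed unit ball of $H^\infty(\D)$. So \eqref{vn} reduces to the
case of one variable.

(c) By (a) we may assume that the real linear map $S\mapsto S+S^*$ on
$\cA$ has kernel $i\R I$. Its range is then a hyperplane in the
six-dimensional space of real symmetric matrices, say
$\{X:\tr(qX)=0\}$ with $q$ real symmetric. The range contains $I$, so
$\tr q=0$ and there is a unit vector $\xi\in\R^3$ with
$\ip{q\xi}{\xi}=0$. Thus $\xi\xi^* = S+S^*$ for some $S\in\cA$, and
$A=(I-S)(I+S)^{-1}$ satisfies (b).
\end{proof}

If $\cA$ is dilatable there is nothing to prove, so assume that it is
not. We will construct a family of smaller Hilbertian seminorms on
$\C^3$ for which \eqref{vn} does hold. They are indexed by
\[
\Sigma = \{S\in\cA : \tr S=0,\ \|S\|=1\},
\]
which is homeomorphic to the $3$-sphere.

Fix $S\in\Sigma$. By Lemma \ref{dilatable}(a) and (b), $\ker(I-S^*S)$
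is one-dimensional. Let $x$ be a unit vector in it and let $y=Sx$, so
that $S^*y=x$. By (a), $x$ and $y$ are linearly independent. Let $w$ be
a unit vector orthogonal to both. Since $x,Sx$ are independent and
$\dim\cA=3$, there is $R\in\cA$ of norm one, unique up to a unimodular
factor, with $Rx\perp x,y$. We have $\ip{Ry}{y} = \ip{SRx}{y} =
\ip{Rx}{x} = 0$, so $R^*y \perp x,y$ as well. Write
\[
Rx = \alpha w, \qquad R^*y = \bar\beta w .
\]
The numbers $|\alpha|$ and $|\beta|$ depend only on $S$, and they do so
continuously. They are not both zero. Otherwise $R$ and $R^*$ would
annihilate $x$ and $y$, making $R$ a multiple of $ww^*$, against (a).

Suppose $\alpha\neq0$, and choose the phase of $w$ so that
$t=\beta/\alpha\geq0$. The map $B\mapsto Bx$ is a bijection of $\cA$
onto $\C^3$, so
\[
\omega(B_1x,B_2x) = \ip{B_1B_2x}{y}, \qquad B_1,B_2\in\cA,
\]
defines a symmetric bilinear form on $\C^3$. It satisfies
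$\omega(Bu,v)=\omega(u,Bv)$ for $B\in\cA$, and
\begin{gather*}
\omega(x,x)=\ip{x}{y}, \qquad \omega(x,y)=1, \qquad
\omega(y,y)=\ip{y}{x}, \\
\omega(w,x)=\omega(w,y)=0, \qquad \omega(w,w)=t.
\end{gather*}
Let $J$ be the antilinear isometry which exchanges $x$ and $y$ and
fixes $w$. Checking on the basis $x,y,w$, we find that
\begin{equation} \label{newip}
\ip{u}{v}_S := \omega(u,Jv) = \ip{u}{v}-(1-t)\ip{u}{w}\ip{w}{v}.
\end{equation}
Let $\|\cdot\|_S$ be the corresponding seminorm. We claim that $T$
satisfies the complete von Neumann inequality with respect to
$\|\cdot\|_S$.

If $t=0$, then $\C w$ is the radical of $\omega$ and is invariant under
$\cA$. Also $\|\cdot\|_S$ is the quotient norm on $\C^3/\C w$. So $T$
acts by contractions on a two-dimensional space, and the claim follows.
If $t>0$, then \eqref{newip} is an inner product with an orthonormal
basis fixed by $J$, obtained by normalizing $x+y$, $i(x-y)$, $w$. Every
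$B\in\cA$ is symmetric in this basis, so $\cA$ is dilatable for
$\|\cdot\|_S$ by (c). Let $\sigma$ be the operator norm of $T_r$ for
$\|\cdot\|_S$. The Takagi factorization of a symmetric matrix provides
$u\neq0$ with $T_ru=\sigma Ju$. In the original norm this gives
$\sigma\|u\| = \|T_ru\|\leq\|u\|$, so $\sigma\leq1$. The claim is
proved.

Since $\cA$ is not dilatable for the original norm, $t$ is never $1$.
Hence $|\alpha|\neq|\beta|$ on the connected set $\Sigma$. Passing to
adjoints exchanges $|\alpha|$ with $|\beta|$ and rows with columns. We
may therefore assume $|\beta|<|\alpha|$ throughout $\Sigma$, and it
suffices to prove the row inequality and the bound $\sqrt2$. Now
$\|\cdot\|_S$ is defined for every $S \in \Sigma$, and
\begin{equation} \label{compare}
\|u\|^2-|\ip{u}{w}|^2 \leq \|u\|_S^2 \leq \|u\|^2 .
\end{equation}

Next we show that for every $u\in\C^3$ some $S\in\Sigma$ has
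$w\perp u$. If not, then $\det(x,Sx,u)$ never vanishes. For each $S$,
exactly two unit vectors $\pm x$ in $\ker(I-S^*S)$ make this
determinant positive. They form a double cover of the simply connected
space $\Sigma$, so there is a continuous choice $x(S)$. Then
$e^{i\theta/2}x(e^{i\theta}S)$, $0\leq\theta\leq2\pi$, is a continuous
path in the set $\{\pm x(S)\}$ from $x(S)$ to $-x(S)$, which is absurd.

To finish, let $G$ be a $k\times l$ matrix polynomial with
$\|G\|_\infty\leq1$. Let $h\in(\C^3)^l$ and write
$G(T)h=(u_1,\dots,u_k)$. The claim and \eqref{compare} give
\[
\sum_{j=1}^k \big(\|u_j\|^2-|\ip{u_j}{w}|^2\big) \leq \|h\|^2
\]
for every $S \in \Sigma$. If $k=1$, choose $w\perp u_1$ to get
$\|G(T)h\|\leq\|h\|$. In general, choose $w$ orthogonal to an
eigenvector for the largest eigenvalue of $\rho=\sum u_ju_j^*$. Then
$\ip{\rho w}{w}$ is at most the second eigenvalue, which is at most
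$\frac12\tr\rho$. Hence $\|G(T)h\|^2=\tr\rho\leq2\|h\|^2$, and Theorem
\ref{rowthm} is proved.

The lower bound mentioned in the introduction comes from tuples of the
kind used in \cite{CD}. Write $\C^3=\C e\oplus\C^2$ with $\|e\|=1$,
take unit vectors $v_1,\dots,v_d\in\C^2$, and put $T_r=v_re^*$. These
contractions commute because all of their products vanish. For the
column $G(z)=\sum z_r\bar v_r$ we have
\[
\|G(T)\| \geq \Big\|\sum \bar v_r\otimes v_r\Big\| \geq
\frac{d}{\sqrt2}, \qquad
\|G\|_\infty = \max_{\|\xi\|=1}\sum|\ip{v_r}{\xi}| .
\]
If the $v_r$ become equidistributed on the sphere as $d\to\infty$, then
$\|G\|_\infty/d\to\int_0^1\sqrt{s}\,ds=2/3$. So the column inequality
can fail by any factor less than $3/(2\sqrt2)$.

\section{The Schur-Agler class}

A matrix-valued holomorphic function $G$ on $\D^d$ belongs to the
\emph{Schur-Agler class} if $\|G(T)\|\leq1$ for every tuple $T$ of
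commuting strict contractions. This class is closed under locally
uniform limits. Let $\lambda_1,\dots,\lambda_n\in\D^d$ be distinct,
with $\lambda_i=(\lambda_i^1,\dots,\lambda_i^d)$, and let
$W_1,\dots,W_n$ be $k\times l$ matrices. Agler's interpolation theorem
(see \cite{AM, BT}) says that some $G$ in the Schur-Agler class
satisfies $G(\lambda_i)=W_i$ for all $i$ if and only if
\begin{equation} \label{agler}
I-W_iW_j^* = \sum_{r=1}^d
(1-\lambda_i^r\overline{\lambda_j^r})\,\Gamma^r_{ij},
\qquad i,j=1,\dots,n,
\end{equation}
for some positive semi-definite $nk\times nk$ block matrices
$\Gamma^1,\dots,\Gamma^d$. The next lemma is the standard separation
argument from that theory.

\begin{lemma} \label{sep}
Let $\lambda_1,\dots,\lambda_n\in X\subset\D^d$. Suppose that
$\|G(T)\|\leq\sup_X\|G\|$ for all matrix-valued holomorphic $G$ on
$\D^d$ and all simultaneously diagonalizable tuples $T$ of strictly
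contractive matrices with joint eigenvalues among the $\lambda_i$. If
$G$ is holomorphic on $\D^d$ and $\sup_X\|G\|\leq1$, then \eqref{agler}
holds with $W_i=G(\lambda_i)$.
\end{lemma}

\begin{proof}
Let $L_r=\operatorname{diag}(\lambda_1^rI_k,\dots,\lambda_n^rI_k)$. Let
$E$ and $W$ be the block columns with entries $I_k,\dots,I_k$ and
$W_1,\dots,W_n$. We must show that $EE^*-WW^*$ lies in the cone of sums
$\sum_r(\Gamma^r-L_r\Gamma^rL_r^*)$ with $\Gamma^r\geq0$. This cone is
closed, because the trace of such a sum bounds the $\Gamma^r$. It
contains every $Y\geq0$, as we see by taking
$\Gamma^1=\sum_m L_1^mYL_1^{*m}$.

If $EE^*-WW^*$ is not in the cone, separation gives $K\geq0$ with
$K-L_r^*KL_r\geq0$ for all $r$ and $\tr K(EE^*-WW^*)<0$. After adding a
small multiple of $I$ to $K$, we may assume that $K$ and all
$K-L_r^*KL_r$ are positive definite. Then $L$ is a tuple of strict
contractions for the inner product $\ip{Ku}{v}$. If $G^t$ denotes the
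transpose of $G$, then $G^t(L)$ is a contraction by hypothesis. It
sends the list of columns of $E$ to the list of columns of $W$. Hence
$\tr KWW^*\leq\tr KEE^*$, a contradiction.
\end{proof}

A diagonalizable tuple with at most three joint eigenvalues generates
an algebra of dimension at most $3$, whatever the size of the matrices.
So the inequality proved in Section 2 lets us apply the lemma with
$X=\D^3$. For scalar data the resulting theorem is in \cite{Knese}.

\begin{theorem}
Let $\lambda_1,\lambda_2,\lambda_3\in\D^3$ be distinct and let
$W_1,W_2,W_3$ be $k\times l$ matrices. There is a holomorphic $G$ on
$\D^3$ with $\|G\|_\infty\leq1$ and $G(\lambda_i)=W_i$ for $i=1,2,3$ if
and only if \eqref{agler} has a positive semi-definite solution. In
that case $G$ can be taken in the Schur-Agler class.
\end{theorem}

Our last result concerns the surfaces $V$ of Section 2.

\begin{theorem} \label{extthm}
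Every matrix-valued holomorphic function $G$ on $V$ with
$\sup_V\|G\|\leq1$ is the restriction of a function in the Schur-Agler
class of $\D^d$.
\end{theorem}

\begin{proof}
By Cartan's extension theorem, we may regard $G$ as holomorphic on
$\D^d$, though possibly unbounded. Let $\lambda_1,\lambda_2,\dots$ be
distinct points that are dense in $V$. A diagonalizable tuple with
joint eigenvalues in $V$ satisfies $c_2(T)=\dots=c_d(T)$. By Theorem
\ref{surfthm}, Lemma \ref{sep} and Agler's theorem, for each $n$ there
is a Schur-Agler function agreeing with $G$ at
$\lambda_1,\dots,\lambda_n$. A subsequence of these converges locally
uniformly, and the limit is the required extension.
\end{proof}

By \eqref{pb} and the normalization preceding it, Theorem \ref{extthm}
applies, after a rotation of the coordinates, to
\[
\cK = \{z\in\D^3 : z_1+z_2+z_3 = z_1z_2+z_1z_3+z_2z_3\}.
\]
Whether bounded holomorphic functions on $\cK$ extend to $\D^3$ without
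increase of norm was left open in \cite{KM1}. The set $\cK$ is not a
holomorphic retract of $\D^3$ \cite{KZ, KM2}. So the theorem of Agler
and McCarthy \cite{AMext}, that a relatively polynomially convex subset
of the bidisc with this extension property is a retract, does not carry
over to the tridisc.

The same question is asked in \cite{KM2} for all Roman surfaces. In the
normal form of \cite[\S 2.2]{KM2}, these are the subsets of $\D^d$
given by
\[
z_r = \tau_r\frac{A_rz_1+B_rz_2+z_1z_2}{1+\bar B_rz_1+\bar A_rz_2},
\qquad r=3,\dots,d.
\]
Here $\tau_r\in\T$, the numbers $1,|A_r|,|B_r|$ are the sides of a
nondegenerate triangle, and $A_r+\mu B_r=\eta$ for some $\mu,\eta\in\T$
independent of $r$. Rotating the coordinates, we can arrange that
$A_r+B_r=-1$ and $\tau_r=-1$. Take $a_2=1$ and $a_r=-\bar B_r$. By
\eqref{pb}, the $r$th equation with its denominator cleared is
$c_2(z)=c_r(z)$. The numerator and denominator have no common zero in
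$\D^2$, since $c_r$ is never constant in $z_r$. Thus every Roman
surface is a rotation of one of our sets $V$, and by Theorem
\ref{extthm} it has the norm-preserving extension property.

\end{document}
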